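# Tight thresholds for support vector proliferation in the $\ell_1$ norm and every other norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for isotropic Gaussian features and fixed labels, the maximum $\ell_1$-margin classifier starts to coincide with basis pursuit at dimension $d\asymp n^3/\sqrt{\log n}$. We find the limiting probability of this event throughout the transition. This answers a question of Ardeshir, Sanford and Hsu, who conjectured a transition somewhere above $n\log n$. The result follows from one formula that holds for every norm, every covariance and three standard label models. The formula also gives the threshold and critical window for all $\ell_p$ norms, including the window for $p=2$, which was open.

## 1 Introduction

On separable data, descent methods for the exponential loss approach a maximum-margin classifier, or support vector machine (SVM). The norm that measures the margin depends on the algorithm: gradient descent selects $\ell_2$, coordinate descent selects $\ell_1$, and sign descent selects $\ell_\infty$ [GLSS18]. One classical explanation for the success of SVMs is that few samples lie on the margin. In high dimensions, *all* samples can lie on it. This is called support vector proliferation (SVP). When it occurs, the SVM equals the minimum-norm interpolator of the labels, and several proofs of benign overfitting in classification rest on this identity [MNS+21, WT22, CGB21].

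The existing theory of SVP is Euclidean. For $n$ isotropic samples in $\mathbb R^d$, the $\ell_2$-SVM exhibits SVP once $d\gtrsim n\log n$ [MNS+21, HMX21], and the threshold for Gaussian features is $2n\log n$ [ASH21]. These proofs start from the closed form of the minimum $\ell_2$-norm interpolator. No such form exists for $\ell_1$, the norm behind boosting and sparse estimation. We therefore ask:

> *How many features does it take for every sample to become a support vector when the margin is measured in a non-Euclidean norm?*

Ardeshir, Sanford and Hsu [ASH21] posed this question for the $\ell_p$ norms. Based on simulations and geometric arguments, they conjectured that the $\ell_1$-SVM has a transition at some $d=\omega(n\log n)$. They also asked whether their bound $O(n\sqrt{\log n})$ on the width of the $\ell_2$ transition is sharp. The *risk* of $\ell_1$ interpolators and classifiers is by now well understood [WDY22, LS22, SDY24, KP26]. To our knowledge, however, the SVP threshold has not been located for any $p\ne2$.

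**Contribution.** We settle both questions for Gaussian features. The $\ell_1$ transition is at $d\asymp n^3/\sqrt{\log n}$. For each fixed $p>1$, it is at an explicit multiple of $n\log n$ and has width $\Theta(n)$. More generally, we compute the probability of SVP for any norm and covariance up to a polynomially small error, also when the labels depend on the features. The main tool is the path method that Wang, Donhauser and Yang [WDY22] introduced to bound the risk of basis pursuit. We apply it to the dual solution and extend it to arbitrary norms.

**Structure of the paper.** Section 2 contains the results and their consequences. Section 3 outlines the argument, and Section 4 carries it out. Sections 5 and 6 list open questions and conclude. Appendix A proves the auxiliary statements.

## 2 Main result

Let $(x_i,y_i)\in\mathbb R^d\times\{\pm1\}$, $i\le n$, be independent samples, and put $z_i=y_ix_i$. Given a norm $\|\cdot\|$ on $\mathbb R^d$, the SVM and the minimum-norm interpolator $\hat w$ solve, respectively,
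$$
\min\{\|w\|:\langle z_i,w\rangle\ge1\ \ \forall i\}\qquad\text{and}\qquad \min\{\|w\|:\langle z_i,w\rangle=1\ \ \forall i\}.
$$
We say that **SVP** holds if every solution of the first problem meets all $n$ constraints with equality. The two problems then have the same solutions.

We consider three models, each with an invertible covariance $\Sigma$.

- **(M1) Fixed labels.** $x_i\sim\mathcal N(0,\Sigma)$ and the $y_i$ are deterministic.
- **(M2) Gaussian mixture.** Given $y_i$, we have $x_i\sim\mathcal N(y_i\mu,\Sigma)$.
- **(M3) Single-index labels.** $x_i\sim\mathcal N(0,\Sigma)$ and $\mathbb P(y_i=1\mid x_i)=\psi(\langle w^*,x_i\rangle)$. Here $\psi$ is nondecreasing and $\langle w^*,\Sigma w^*\rangle=1$.

Model (M1) is the one in [ASH21]. Model (M3) includes noiseless, randomly flipped and logistic labels. Below, $N$ is a standard normal variable with density $\varphi$ and distribution function $\Phi$, and $M_k=\mathbb E|N|^k$.

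**Theorem 1.** *Consider (M1) with $\Sigma=I_d$ and the $\ell_p$ norm, for fixed $p$. The following holds as $n\to\infty$, uniformly in $d\ge2n$.*

*(a) For $p=1$,*
$$
\mathbb P(\mathrm{SVP})=\exp\Big(-\sqrt{d_1/d}\Big)+o(1),\qquad\text{where}\quad d_1=\frac{n^3}{\sqrt{8\pi e^3\log n}}.
$$

*(b) For $1<p\le\infty$,*
$$
\mathbb P(\mathrm{SVP})=\exp(-e^{-s})+o(1),\qquad\text{where}\quad d=A_p\,n\big(2\log n-\log\log n-\log4\pi+B_p+2s\big).
$$
*For $p<\infty$ and $q=p/(p-1)$, the constants are*
$$
A_p=\frac{M_{2q-2}}{M_q^2},\qquad B_p=2q-1-2(q-1)\frac{M_qM_{3q-4}}{M_{2q-2}^2}.
$$
*For $p=\infty$, they are $A_\infty=\pi/2$ and $B_\infty=1-4/(3\pi)$.*

Part (a) confirms that the $\ell_1$ transition lies above $n\log n$, in fact by almost a factor $n^2$. It also shows that the transition is coarse: no window $[c\,d_1,c'd_1]$ carries the probability from $0$ to $1$. In part (b) we have $A_2=B_2=1$. The $\ell_2$ window thus has width $\Theta(n)$, so the bound of [ASH21] is not sharp.

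Theorem 1 is a case of a general formula. In all three models, the $z_i$ are i.i.d. copies of a vector $z$. Define
$$
L(w)=\mathbb E(1-\langle z,w\rangle)^2,\qquad F(w)=\mathbb P(\langle z,w\rangle\le1).
$$
For $h\sim\mathcal N(0,\operatorname{Cov}z)$, let $\tilde w$ solve the auxiliary problem
$$
\min\big\{\|w\|:\ \langle h,w\rangle\ge\sqrt{nL(w)}\big\}.\tag{A}
$$
We will see that (A) has a unique solution with probability at least $1-e^{-cn}$. When it does not, we set $F(\tilde w)=0$.

**Theorem 2.** *There is a universal constant $C$ such that, for every norm, each of the models (M1)–(M3), all $n\ge2$ and all $d\ge2n$,*
$$
\Big|\,\mathbb P(\mathrm{SVP})-\mathbb E\big[F(\tilde w)^n\big]\Big|\le C\,\frac{(\log n)^{7/4}}{n^{1/4}}.
$$

In words, SVP is about as likely as the event that $n$ fresh samples all have margin at most $1$ under $\tilde w$. For $\ell_2$, this resembles the exact leave-one-out criterion of [HMX21, Lemma 1].

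**Dependency on the labels.** A sparse signal removes the $\ell_1$ transition from every polynomial regime.

**Corollary 1.** *Consider (M3) with $\Sigma=I_d$, $d\ge 2n$, a fixed nonconstant $\psi$ and the $\ell_1$ norm. If $\|w^*\|_1^2\log d=o(n)$, then $\mathbb P(\mathrm{SVP})\to0$. In particular, this holds if $\|w^*\|_0\log d=o(n)$.*

### 2.1 Implications and insights

**SVP and benign overfitting.** In (M1), $F(\tilde w)=\Phi\big((L(\tilde w)-1)^{-1/2}\big)$. Hence SVP occurs when the excess loss $L(\tilde w)-1$ falls below about $1/(2\log n)$. For $\ell_2$, this loss is about $n/d$. For $\ell_1$, it is about $1/\log(d/n)$, the rate proved for basis pursuit in [WDY22]. The exponent $3$ comes from solving $\log(d/n)=2\log n$.

**No norm proliferates earlier than the Euclidean one.** In (M1) and (M2), Cauchy–Schwarz applied to the constraint in (A) gives $F(\tilde w)\le\Phi\big(\sqrt{\chi^2/n-1}\big)$, where $\chi^2=\langle h,\Sigma^{-1}h\rangle\sim\chi^2_d$. So for $2n\le d\le(2-\varepsilon)n\log n$, the probability of SVP vanishes for every norm, covariance and mean.

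**The effective dimension for anisotropic features.** For $\ell_2$, SVP is known to hold if $d_\infty=\operatorname{tr}\Sigma/\|\Sigma\|_{\rm op}\gtrsim n\log n$ [HMX21]. Under side conditions on $d_\infty$, it fails if $d_2=(\operatorname{tr}\Sigma)^2/\operatorname{tr}\Sigma^2\lesssim n\log n$ [ASH21]. Those results allow sub-Gaussian features. In the Gaussian case, we obtain one criterion for all spectra.

**Corollary 2.** *Consider (M1) with the $\ell_2$ norm and $d\ge2n$, and let $\lambda_j$ be the eigenvalues of $\Sigma$. Define $\kappa>0$ and $d_{\rm eff}$ by*
$$
\sum_j\frac{\lambda_j}{\lambda_j+\kappa}=n,\qquad \sum_j\frac{\lambda_j^2}{(\lambda_j+\kappa)^2}=\frac{n^2}{d_{\rm eff}}.
$$
*Then Theorem 1(b) holds for $p=2$ with $d_{\rm eff}$ in place of $d$, uniformly in $\Sigma$.*

Neither $d_2$ nor $d_\infty$ can play this role. Sending one eigenvalue of $I_d$ to infinity drives both to $1$, but changes $n^2/d_{\rm eff}$ by at most $1$.

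## 3 Proof sketch

We describe the argument for (M1) with $\Sigma=I_d$. Let $Z$ be the matrix with rows $z_i$.

### 3.1 Reduction to an angle

SVP is decided by whether the dual solution $\hat\alpha\in\mathbb R^n$ of the interpolation problem has positive entries, as observed in [HMX21, ASH21]. Let $\vartheta$ be the angle between $\hat\alpha$ and the all-ones vector $\mathbf 1$. By rotation invariance, the part of $\hat\alpha$ orthogonal to $\mathbf 1$ has a uniformly random direction. The entries of $\hat\alpha$ are therefore nearly proportional to $\cot\vartheta+g_i$, with $g_i$ independent standard normals.

It remains to compare $\cot\vartheta$ with the maximum of $n$ Gaussians. For this we need $\cot^2\vartheta$ up to an additive $o(1)$.

### 3.2 Localization and the path approach

As in [WDY22], we first obtain a tight bound on the optimal value, here a lower bound $\|\hat w\|>1/r$. It confines $\hat\alpha$ to the set $\{\|Z^\top\alpha\|_*\le r\langle\alpha,\mathbf 1\rangle\}$. The Gaussian Minimax Theorem (GMT) then relates the unit vectors in this set to points of length about $\sqrt n$ in
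$$
D_r=\{(a,\eta):\|h-\eta\|_*\le ra\}.
$$
Let $\gamma(r)$ be the shortest vector in $D_r$. For a tight choice of $r$, its length is also about $\sqrt n$. Since $D_r$ is convex, all the points in question are close to $\gamma(r)$, and this determines $\vartheta$.

For $\ell_1$, the second component of $\gamma(r)$ is a soft-thresholded copy of $h$. Up to scale, it traces the path of [WDY22], and the relevant point again has about $n$ nonzero entries.

**Comparison to [WDY22].** We take four ingredients from that paper: problem (A), the tight localization, the path of minimum-length vectors, and the second-order expansion (5) below. Their theorem concerns the primal solution and has relative error $O(\log(d/n)^{-1/2})$. The same accuracy for the dual would locate $d_1$ only up to a factor $\exp(O(\sqrt{\log n}))$.

We instead write the path as a family of projections onto cones, in the spirit of [ALMT14]. One Pythagorean inequality then replaces the analysis of breakpoints and gives polynomial accuracy for every norm. Two other devices are standard: locating an optimizer by excluding a set with the GMT [TOH15, MM21], and conditioning on the coordinate that carries the labels (see, e.g., [LS22]).

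## 4 Proof of main result

**Notation.** We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_*$ for the dual norm. A vector $w\in\mathbb R^d$ is split as $(w_1,w_\perp)\in\mathbb R\times\mathbb R^{d-1}$. The constants $c,C$ and those in $O(\cdot)$ are universal. We set $\rho=\sqrt{\log(n)/n}$ and may assume that $n$ is large.

**Normalization.** An invertible linear map applied to $z$ can be absorbed into the norm. We may therefore assume that $\operatorname{Cov}z=I_d$. With $\mu=\mathbb Ez$, we then have
$$
h\sim\mathcal N(0,I_d),\qquad L(w)=(1-\langle\mu,w\rangle)^2+|w|^2,\qquad Z=\mathbf 1\mu^\top+[\,\xi\ \ G\,].
$$
Here $G$ is an $n\times(d-1)$ standard Gaussian matrix. The vector $\xi\in\mathbb R^n$ is independent of $G$ and has i.i.d. entries with mean $0$ and variance $1$.

In (M1) and (M2), $\xi$ is standard Gaussian. In (M3), we let the first coordinate carry $\zeta_i=y_i\langle w^*,x_i\rangle$. This variable has density $\varphi\omega$, where $\omega(t)=\psi(t)+1-\psi(-t)$ is nondecreasing with values in $[0,2]$. With $m=\mathbb E\zeta_i\in[0,\sqrt{2/\pi}]$, we get
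$$
\xi_i=\frac{\zeta_i-m}{\sqrt{1-m^2}},\qquad \mu=\mu_1e_1,\qquad \mu_1=\frac m{\sqrt{1-m^2}}\in[0,2].
$$
In all three models, the $\xi_i$ are sub-Gaussian with a universal constant.

Let $u=\mathbf 1/\sqrt n$, let $u'$ be the unit vector along $\xi-\langle\xi,u\rangle u$, and let $P$ project onto $\{u,u'\}^\perp$. For $\alpha\in\mathbb R^n$ and $(a,\eta)\in\mathbb R^{1+d}$, define
$$
U(\alpha)=\big(\langle\alpha,u\rangle,\,-\langle\alpha,u'\rangle,\,|P\alpha|\big),\qquad T(a,\eta)=\frac{(a,\ \eta_1,\ |\eta_\perp|)}{\sqrt n}.
$$

### 4.1 Proof of Theorem 2

Lemmas 1–3 are proved in Appendix A, and the two propositions in Section 4.2.

**Lemma 1 (dual solution).** *Almost surely, $\max\{\langle\alpha,\mathbf 1\rangle:\|Z^\top\alpha\|_*\le1\}$ has a unique maximizer. Let $\hat\alpha$ be this maximizer rescaled to $|\hat\alpha|=1$.*

1. *$\langle\hat\alpha,\mathbf 1\rangle=\|\hat w\|\,\|Z^\top\hat\alpha\|_*$.*
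2. *SVP holds if $\min_i\hat\alpha_i>0$ and fails if $\min_i\hat\alpha_i<0$.*
3. *On an enlarged probability space, there is $g\sim\mathcal N(0,I_n)$, independent of $\xi$, with $P\hat\alpha=|P\hat\alpha|\,Pg/|Pg|$.*

#### 4.1.1 The parametric path

For $r>0$, define two closed convex subsets of $\mathbb R^{1+d}$,
$$
K_r=\{(b,w):r\|w\|\le b+\langle\mu,w\rangle\},\qquad D_r=\{(a,\eta):\|h+a\mu-\eta\|_*\le ra\},
$$
and let $\gamma(r)$ be the shortest vector in $D_r$.

**Lemma 2 (path).**

1. *$\gamma(r)$ is the Euclidean projection of $(0,h)$ onto the cone $K_r$. In particular, it is $1$-Lipschitz in $h$, and $\langle h,w\rangle\le\langle\gamma(r),(b,w)\rangle$ for all $(b,w)\in K_r$.*
2. *Every $\beta\in D_r$ satisfies $|\beta-\gamma(r)|^2\le|\beta|^2-|\gamma(r)|^2$. Consequently, for all $r,r'>0$,*
$$|\gamma(r)-\gamma(r')|^2\le\big|\,|\gamma(r)|^2-|\gamma(r')|^2\big|.\tag1$$
3. *The map $r\mapsto|\gamma(r)|$ is continuous and nonincreasing. It tends to $0$ at infinity, and its limit at $0$ is at least $\operatorname{dist}(h,\mathbb R\mu)$.*
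4. *If $\operatorname{dist}(h,\mathbb R\mu)^2>n$, then some point $\tilde\gamma=\gamma(\tilde r)=(\tilde a,\tilde\eta)$ has $|\tilde\gamma|^2=\langle h,\tilde\eta\rangle=n$. It satisfies $\tilde r\|\tilde\eta\|=\tilde a+\langle\mu,\tilde\eta\rangle$, and $\tilde w=\tilde\eta/(\tilde r\|\tilde\eta\|)$ is the unique solution of (A). In particular,*
$$\langle z,\tilde w\rangle\le1\iff\langle z-\mu,\tilde\eta\rangle\le\tilde a.\tag2$$

The variable $\operatorname{dist}(h,\mathbb R\mu)^2$ is chi-squared with at least $2n-1$ degrees of freedom. So item 4 applies with probability at least $1-e^{-cn}$. By item 3 and the bound $|\gamma(r)|\le|h|$, we can also fix a deterministic $r$ such that
$$
\mathbb E|\gamma(r)|=\sqrt n\,(1-C_0\rho).
$$
Here $C_0$ is a large universal constant chosen in Section 4.2. Put $\theta=\mathbb E\,T(\gamma(r))\in\mathbb R^3$.

Let $g\sim\mathcal N(0,I_n)$, $h$ and $\xi$ be independent. By Bernstein's inequality and Gaussian concentration, the following hold with probability at least $1-C/n$, with constants that do not depend on $C_0$.

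- **(E1)** The Gram matrix of $\mathbf 1,\xi,g$ is $n(I_3+O(\rho))$, and all entries of $\xi$ and $g$ are $O(\sqrt{\log n})$.
- **(E2)** Both $h_1$ and $|\gamma(r)|-\mathbb E|\gamma(r)|$ are $O(\rho\sqrt n)$. Moreover, $|T(\gamma(r))-\theta|=O(\rho)$ and $\operatorname{dist}(h,\mathbb R\mu)^2>n$.

#### 4.1.2 Locating the dual solution

**Proposition 1 (localization).** *With probability at least $1-C/n$, we have $\|\hat w\|>1/r$.*

**Proposition 2.** *Each of the following holds with probability at least $1-C/n$:*
$$|U(\hat\alpha)-\theta|\le C\sqrt\rho,\qquad |T(\tilde\gamma)-\theta|\le C\sqrt\rho.$$

We also need to know that errors of this size rarely change the outcome. Let $Q=\max_{i\le n}(\theta_2\xi_i-\theta_3g_i)$.

**Lemma 3 (anti-concentration).** *For $\sqrt\rho\le\tau\le1/10$, we have $\mathbb P(|Q-\theta_1|\le\tau)\le C\tau\log n$.*

We can now prove the theorem. Take $g$ from Lemma 1. Under (E1), uniformly in $i$,
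$$
\sqrt n\,u'_i=\xi_i+O(\rho\sqrt{\log n}),\qquad \sqrt n\,(Pg)_i/|Pg|=g_i+O(\rho\sqrt{\log n}).
$$
Together with Proposition 2, this gives, with probability at least $1-C/n$ and for all $i$,
$$
\sqrt n\,\hat\alpha_i=\theta_1-\theta_2\xi_i+\theta_3g_i+O(\sqrt{\rho\log n}).
$$
Let $\tau=C\sqrt{\rho\log n}$. By Lemma 1(2),
$$
\mathbb P(Q<\theta_1-\tau)-C/n\le\mathbb P(\mathrm{SVP})\le\mathbb P(Q\le\theta_1+\tau)+C/n.\tag3
$$

Next, take $Z$ independent of $h$. Up to an error $e^{-cn}$, the quantity $\mathbb E[F(\tilde w)^n]$ is the probability that (2) holds for every row of $Z$. With $\tilde T=T(\tilde\gamma)$, we can write
$$
\big(\tilde a-\langle z_i-\mu,\tilde\eta\rangle\big)/\sqrt n=\tilde T_1-\tilde T_2\xi_i+\tilde T_3g_i
$$
for a standard Gaussian vector $g$ independent of $(h,\xi)$. By Proposition 2, the bounds (3) therefore hold for $\mathbb E[F(\tilde w)^n]$ as well. By Lemma 3, the two bounds differ by $O(\tau\log n)=O(n^{-1/4}(\log n)^{7/4})$. ∎

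### 4.2 Proof of Propositions 1 and 2

We use Gordon's theorem in the following form [Gor88, TOH15]. The version with additional variables appears in [KZSS21].

**Gaussian Minimax Theorem.** *Let $W\in\mathbb R^{k\times l}$, $g'\in\mathbb R^k$ and $g''\in\mathbb R^l$ be independent and standard Gaussian. Let $\mathcal A\subset\mathbb R^{k+k'}$ and $\mathcal B\subset\mathbb R^{l+l'}$ be compact, and let $f$ be continuous on $\mathcal A\times\mathcal B$. Then*
$$
\mathbb P\Big(\min_{(s,s')\in\mathcal A}\max_{(v,v')\in\mathcal B}\langle s,Wv\rangle+f\le0\Big)\le2\,\mathbb P\Big(\min_{(s,s')\in\mathcal A}\max_{(v,v')\in\mathcal B}|v|\langle g',s\rangle+|s|\langle g'',v\rangle+f\le0\Big).
$$

We apply it conditionally on $\xi$ and then average over $\xi$.

#### 4.2.1 Localization: proof of Proposition 1

Suppose that $\|\hat w\|\le1/r$. Then $(b,w)=(1-\langle\mu,\hat w\rangle,\hat w)$ is a nonzero point of $K_r$, and $Gw_\perp+w_1\xi-b\mathbf 1=0$. Hence
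$$
\min_{(b,w)\in K_r,\ |(b,w)|=1}\ \max_{|\alpha|=1}\ \langle\alpha,\,Gw_\perp+w_1\xi-b\mathbf 1\rangle\le0.
$$
By the GMT, this has at most twice the probability of the event
$$
\min_{(b,w)\in K_r,\ |(b,w)|=1}\ \big|\,|w_\perp|g+w_1\xi-b\mathbf 1\big|-\langle h_\perp,w_\perp\rangle\le0.
$$
Under (E1), the first term is at least $\sqrt n(1-O(\rho))$. Under (E2), Lemma 2(1) gives
$$
\langle h_\perp,w_\perp\rangle\le|\gamma(r)|+|h_1|\le\sqrt n\,(1-C_0\rho+O(\rho)).
$$
We fix $C_0$ large enough that the minimum is positive under (E1) and (E2). ∎

#### 4.2.2 Uniform bound: proof of Proposition 2

Under (E2), inequality (1) gives $|\tilde\gamma-\gamma(r)|^2=O(n\rho)$. The map $T$ is $n^{-1/2}$-Lipschitz, so the bound on $T(\tilde\gamma)$ follows. We treat $U(\hat\alpha)$ in three steps.

**Step 1: Applying the GMT.** Let $\mathcal A=\{\alpha:|\alpha|=1,\ |U(\alpha)-\theta|\ge C_1\sqrt\rho\}$. If $\|\hat w\|>1/r$, then $\|Z^\top\hat\alpha\|_*\le r\langle\hat\alpha,\mathbf 1\rangle$ by Lemma 1(1). If in addition $\hat\alpha\in\mathcal A$, then
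$$
\min_{\alpha\in\mathcal A}\max_{\|w\|\le1}\ \langle\alpha,Gw_\perp\rangle+\langle\alpha,\xi\rangle w_1+\langle\alpha,\mathbf 1\rangle(\langle\mu,w\rangle-r)\le0.
$$
By the GMT and Proposition 1, it suffices to show that under (E1) and (E2), no $\alpha\in\mathcal A$ satisfies
$$
\max_{\|w\|\le1}\ \langle h_\perp,w_\perp\rangle-|w_\perp|\langle g,\alpha\rangle+\langle\alpha,\xi\rangle w_1+a\langle\mu,w\rangle\le ra,\qquad a:=\langle\alpha,\mathbf 1\rangle.\tag4
$$

**Step 2: Producing a point of $D_r$.** Let $\alpha$ be any unit vector satisfying (4), and write $U=U(\alpha)$. By (E1),
$$
\langle g,\alpha\rangle\le R:=\sqrt n\,(U_3+C\rho),\qquad \langle\alpha,\xi\rangle=-\sqrt n\,(U_2+O(\rho)).
$$
So (4) remains true with $R$ in place of $\langle g,\alpha\rangle$. Write $-R|w_\perp|=\min_{|v|\le R}\langle -v,w_\perp\rangle$. By the minimax theorem, some $v\in\mathbb R^{d-1}$ with $|v|\le R$ satisfies
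$$
\big\|(\langle\alpha,\xi\rangle,\ h_\perp-v)+a\mu\big\|_*\le ra.
$$
This means that $\beta=(a,\eta)$ lies in $D_r$, where $\eta=(h_1-\langle\alpha,\xi\rangle,\ v)$. Moreover,
$$
T_1(\beta)=U_1,\qquad T_2(\beta)=U_2+O(\rho),\qquad T_3(\beta)\le U_3+O(\rho).
$$

**Step 3: Comparing it with the path.** Since $|U|=1$, we obtain
$$
\sqrt n\,(1-O(\rho))\le|\gamma(r)|\le|\beta|\le\sqrt n\,(1+O(\rho)).
$$
The lower bound on $|\beta|$ forces $T_3(\beta)^2\ge U_3^2-O(\rho)$, and so $|T(\beta)-U|=O(\sqrt\rho)$. Lemma 2(2) gives $|\beta-\gamma(r)|^2=O(n\rho)$, and so $|T(\beta)-\theta|=O(\sqrt\rho)$. Thus $|U-\theta|=O(\sqrt\rho)$, with a constant that does not depend on $C_1$. For $C_1$ large, this shows that $\alpha\notin\mathcal A$. ∎

### 4.3 Proof of Theorem 1

By (1), we need not solve (A) exactly. Any point of the path with squared length close to $n$ will do, and for our norms such a point can be built coordinate by coordinate. The following lemma is proved in Appendix A.4.

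**Lemma 4.** *Consider (M1) in the normalized coordinates. Let $f_1,\dots,f_d$ be odd, nondecreasing and $1$-Lipschitz, with $\sum_j\mathbb E[Nf_j(N)]=n$. Put $\eta=(f_j(h_j))_j$. Suppose that, whenever $\eta\notin\{0,h\}$, the vector $h-\eta$ is a positive multiple of a subgradient of $\|\cdot\|$ at $\eta$. Then, uniformly as $n\to\infty$,*
$$
\mathbb P(\mathrm{SVP})=\Phi(\nu)^n+o(1),\qquad\text{where}\quad\nu=\Big(\frac n{\sum_j\mathbb Ef_j(N)^2}-1\Big)^{1/2}.
$$

For Theorem 1 we take all $f_j$ equal to one function $f$ with $\mathbb E[Nf(N)]=n/d$. In each case below, $f$ has a scalar parameter that can be tuned to achieve this, by continuity.

Cauchy–Schwarz gives $\nu^2\le d/n-1$. So if $d/n$ stays bounded, both sides of the claimed formulas tend to $0$. Arguing along subsequences, we may assume that $d/n\to\infty$.

**The case $p=1$.** Take $f(y)=\operatorname{sign}(y)(|y|-t)_+$. Then $\mathbb E[Nf(N)]=2\Phi(-t)$, so $t$ is the quantile with $2\Phi(-t)=n/d$. The expansion of Mills' ratio gives, as in [WDY22],
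$$
\frac1{1+\nu^2}=\mathbb E\big[(N-t)^2\mid N>t\big]=1+t^2-\frac{t\varphi(t)}{\Phi(-t)}=\frac2{t^2}-\frac{10}{t^4}+O(t^{-6}).\tag5
$$
With $\Lambda=\log(d/n)$, it also gives $t^2/2=\Lambda-\frac12\log(\pi\Lambda)+o(1)$. Hence
$$
\nu^2=\frac{t^2}2+\frac32+o(1)=\Lambda-\frac12\log(\pi\Lambda)+\frac32+o(1).
$$
It follows that
$$
n\Phi(-\nu)\sim\frac{ne^{-\nu^2/2}}{\sqrt{2\pi\Lambda}}\sim\Big(\frac{n^3}{2e^{3/2}\sqrt{\pi\Lambda}\;d}\Big)^{1/2}=\Big(\frac{d_1}d\Big)^{1/2}\Big(\frac{2\log n}\Lambda\Big)^{1/4}.
$$
If $\Lambda/\log n\to2$, the last factor tends to $1$. If $\Lambda/\log n$ has any other limit in $[0,\infty]$, then $n\Phi(-\nu)$ and $d_1/d$ both tend to $0$ or both tend to $\infty$. Since $\Phi(\nu)^n=\exp(-n\Phi(-\nu))+o(1)$, part (a) follows.

**The case $1<p<\infty$.** For $\epsilon>0$, let $v=v(y)$ solve $v+\epsilon\operatorname{sign}(v)|v|^{q-1}=y$, and take $f(y)=y-v(y)$. Then $v=\epsilon^{1-p}\operatorname{sign}(f)|f|^{p-1}$, so Lemma 4 applies. Also, $d/n\to\infty$ forces $\epsilon\to0$.

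Put $\Delta_\epsilon=(|y|^{q-1}-|v|^{q-1})/\epsilon$, so that $|f(y)|=\epsilon|y|^{q-1}-\epsilon^2\Delta_\epsilon$. For $y\ne0$, we have
$$
0\le\Delta_\epsilon\le\max(1,q-1)|y|^{2q-3},\qquad \Delta_\epsilon\to(q-1)|y|^{2q-3}.
$$
The upper bound uses $1-x^k\le\max(1,k)(1-x)$ for $x\in[0,1]$. Since $3q-4>-1$, dominated convergence yields
$$
\begin{aligned}
\mathbb E[Nf(N)]&=\epsilon M_q-\epsilon^2(q-1)M_{2q-2}+o(\epsilon^2),\\
\mathbb Ef(N)^2&=\epsilon^2M_{2q-2}-2\epsilon^3(q-1)M_{3q-4}+o(\epsilon^3).
\end{aligned}
$$
In particular $\epsilon d/n\to1/M_q$, and
$$
\nu^2=\frac dn\cdot\frac{(\mathbb E[Nf(N)])^2}{\mathbb Ef(N)^2}-1=\frac d{A_pn}-B_p+o(1).\tag6
$$

**The case $p=\infty$.** Take $f(y)=\operatorname{sign}(y)\min(|y|,\epsilon)$. Then $\mathbb E[Nf(N)]=\epsilon M_1+O(\epsilon^3)$ and $\mathbb Ef(N)^2=\epsilon^2-\frac23\epsilon^3M_1+O(\epsilon^5)$. As $M_1^2=2/\pi$, we again obtain (6).

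By (6), $\nu^2=2\log n-\log\log n-\log4\pi+2s+o(1)$ for every $p>1$. Part (b) now follows from the Gumbel limit for Gaussian maxima, which holds uniformly in $s$. ∎

## 5 Future work

**Non-Gaussian features.** Both the GMT and the rotation argument use Gaussianity. The simulations in [ASH21] suggest that the $\ell_2$ threshold is universal. We do not know whether the same is true of the $\ell_1$ threshold or of its constant.

**The number of support vectors.** Theorem 2 only says when no sample lies beyond the margin. We expect the number of such samples to be asymptotically Poisson inside the critical window. A proof would have to compare the two dual solutions when they differ.

**Several classes.** SVP also makes sense for multiclass SVMs. There the dual solution is a matrix, and it is not clear what should replace the one-parameter path.

## 6 Conclusion

For Gaussian features and any norm, the probability that the SVM interpolates the labels is determined, up to a vanishing error, by one point on a path of minimum-length vectors. For isotropic features and fixed labels, this gives a sharp transition at $2A_pn\log n$ for every $p>1$ and a coarse one at $n^3/\sqrt{\log n}$ for $p=1$. The gap between the two reflects the slow rate at which $\ell_1$ interpolation absorbs noise.

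## Appendix A Proof details

### A.1 Proof of Lemma 1: The dual solution

Almost surely $Z$ has rank $n$, so $J_Z(y)=\min\{\|w\|:Zw=y\}$ is a norm on $\mathbb R^n$. Its dual norm is $\alpha\mapsto\|Z^\top\alpha\|_*$. The maximizers in the lemma are thus the subgradients of $J_Z$ at $\mathbf 1$, and the maximum equals $\|\hat w\|$. This gives item 1.

A norm is differentiable at almost every point of a sphere, and $J_{OZ}(\mathbf 1)=J_Z(O^\top\mathbf 1)$ for orthogonal $O$. So the maximizer is almost surely unique when $Z$ is standard Gaussian. The same holds in our models, where the law of $Z$ is absolutely continuous.

For item 2, suppose that $\hat\alpha$ has positive entries, and let $w$ solve the SVM problem. Then $\|w\|\le\|\hat w\|$, so
$$
\langle\hat\alpha,\mathbf 1\rangle\le\langle\hat\alpha,Zw\rangle\le\|Z^\top\hat\alpha\|_*\|w\|\le\langle\hat\alpha,\mathbf 1\rangle.
$$
This forces $Zw=\mathbf 1$. Conversely, under SVP the SVM problem has value $\|\hat w\|$. Its dual is the problem in the lemma with the extra constraint $\alpha\ge0$. Uniqueness then gives $\hat\alpha\ge0$.

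For item 3, condition on $\xi$. An orthogonal map $O$ that fixes $\mathbf 1$ and $\xi$ preserves the law of $Z$ and sends $\hat\alpha$ to $O\hat\alpha$. So the direction of $P\hat\alpha$ is uniform in the range of $P$; if $P\hat\alpha=0$, we draw it independently. To obtain $g$, multiply this direction by an independent $\chi_{n-2}$ variable and add an independent standard Gaussian vector in $\operatorname{span}(u,u')$. ∎

### A.2 Proof of Lemma 2: The parametric path

*Item 1.* The polar of $K_r$ is $K_r^\circ=\{(-a,v):\|v+a\mu\|_*\le ra\}$. Hence $D_r=(0,h)-K_r^\circ$, and the claims follow from Moreau's decomposition. It also gives $|\gamma(r)|^2=\langle(0,h),\gamma(r)\rangle$.

*Item 2.* Minimality of $\gamma(r)$ gives $\langle\beta-\gamma(r),\gamma(r)\rangle\ge0$, which is the first inequality. Inequality (1) follows because $D_{r'}\subset D_r$ for $r'\le r$.

*Item 3.* Monotonicity follows from the same inclusion. Let $\gamma(r)=(a,\eta)$ and $v=h+a\mu-\eta$. Since $|\gamma(r)|\le|h|$, we have $|v|\le(2+|\mu|)|h|$. For $r'<r$, the point $(a,\eta+(1-r'/r)v)$ lies in $D_{r'}$, which proves continuity. For $r>\|\mu\|_*$, the point $(\|h\|_*/(r-\|\mu\|_*),0)$ lies in $D_r$, which gives the limit at infinity. As $r\to0$, we have $\|v\|_*\le r|h|\to0$, while $|\eta|\ge\operatorname{dist}(h,\mathbb R\mu)-|v|$.

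*Item 4.* Item 3 provides $\tilde r$, and $\langle h,\tilde\eta\rangle=n$ shows that $\tilde\eta\ne0$. Since $|\tilde\gamma|<|h|$, the point $(0,h)$ is outside $K_{\tilde r}$. Its projection therefore lies on the boundary, so $\tilde r\|\tilde\eta\|=\tilde a+\langle\mu,\tilde\eta\rangle$.

For $\tilde w=\tilde\eta/(\tilde r\|\tilde\eta\|)$, the vector $(1-\langle\mu,\tilde w\rangle,\tilde w)$ is thus a positive multiple of $\tilde\gamma$. This proves (2) and shows that $\tilde w$ is feasible for (A), with norm $1/\tilde r$.

Now let $w$ be feasible with $\|w\|\le1/\tilde r$, and put $b=1-\langle\mu,w\rangle$. Then $(b,w)\in K_{\tilde r}$, so
$$
\sqrt n\,|(b,w)|\le\langle h,w\rangle\le\langle\tilde\gamma,(b,w)\rangle\le\sqrt n\,|(b,w)|.
$$
Hence $(b,w)$ is a positive multiple of $\tilde\gamma$. The relation $b+\langle\mu,w\rangle=1$ fixes the multiple, so $w=\tilde w$. ∎

### A.3 Proof of Lemma 3: Anti-concentration

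**The sign of $\theta_2$.** We first show that $\theta_2\ge-C/\sqrt n$ in (M3). Let $\gamma=(a,\eta)$ and $\gamma'=(a',\eta')$ be the projections of $(0,h)$ and $(0,-h)$ onto $K_r$. Put $k=a+\mu_1\eta_1$, which is nonnegative because $\gamma\in K_r$. The point $\beta=(a+2\mu_1\eta_1,-\eta)$ also lies in $K_r$. Therefore
$$
|(0,h)-\gamma|^2+4\mu_1k\eta_1=|(0,-h)-\beta|^2\ge|(0,-h)-\gamma'|^2+|\beta-\gamma'|^2.
$$
Since $h$ and $-h$ have the same law, taking expectations gives
$$
4\mu_1\mathbb E[k\eta_1]\ge\mathbb E(\eta_1+\eta_1')^2\ge4(\mathbb E\eta_1)^2.
$$
As functions of $h$, the variables $k$ and $\eta_1$ are $3$-Lipschitz and $1$-Lipschitz. Their covariance is therefore at most $3$, by the Gaussian Poincaré inequality. If $\mathbb E\eta_1<0$, it follows that $\mathbb E[k\eta_1]\le3$ and $(\mathbb E\eta_1)^2\le6$. This proves the claim.

Replacing $\theta_2$ by its positive part thus changes $Q$ by $O(\rho)$ under (E1). In (M1) and (M2), the law of $Q$ does not depend on the sign of $\theta_2$. In all cases we may assume that $\theta_2\ge0$, at the cost of doubling $\tau$ and adding $C/n$ to the probability.

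**The density of $Q$.** We have $\theta_1\ge0$, and (E2) implies $|\theta|=1+O(\rho)$. Let $\sigma=(\theta_2^2+\theta_3^2)^{1/2}$. If $\sigma\le c/\sqrt{\log n}$ for a small $c$, then $\theta_1\ge3/4$, while $Q\le1/2$ under (E1). The probability in the lemma is then at most $C/n$.

Otherwise, $\theta_2\xi_i-\theta_3g_i$ equals a constant plus $\sigma'Y_i$, where $\sigma'\ge\sigma$ and $Y_i=b\zeta_i-\sqrt{1-b^2}\,g_i$ for some $b\in[0,1]$. In (M1) and (M2) we take $\zeta_i=\xi_i$ and $\omega\equiv1$. The variable $Y_i$ has density $\varphi\bar\omega$, where
$$
\bar\omega(y)=\mathbb E\,\omega\big(by+\sqrt{1-b^2}\,N\big)
$$
is nondecreasing and at most $2$. Its distribution function $H$ therefore satisfies
$$
H'(y)\le\frac{\varphi(y)}{\Phi(-y)}\,(1-H(y))\le(1+y_+)(1-H(y)).
$$
Since $n(1-H)H^{n-1}\le1$, the density $nH'H^{n-1}$ of $\max_iY_i$ is at most $1+y_+$. For $y\ge\sqrt{2\log n}$, it is also at most $2n\varphi(y)\le1$. Hence the density of $Q$ is at most $(1+\sqrt{2\log n})/\sigma\le C\log n$. ∎

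### A.4 Proof of Lemma 4: Concentration along the path

Let $f$ be odd, nondecreasing and $1$-Lipschitz. For $y>0$,
$$
f(y)^2=2\int_0^yf'(t)\,(f(y)-f(t))\,dt\le2\int_0^yf'(t)\,(y-t)\,dt.
$$
Also, $\mathbb E[N^2(N-t)_+]=2\varphi(t)-t\Phi(-t)\le2\varphi(t)$ for $t\ge0$. Therefore
$$
\mathbb Ef(N)^4\le\mathbb E[N^2f(N)^2]\le8\int_0^\infty f'\varphi=4\,\mathbb E[Nf(N)].
$$
Summing over coordinates shows that $\langle h,\eta\rangle$ and $|\eta|^2$ have variance at most $4n$. Their means are $n$ and $n/(1+\nu^2)$.

In particular, with probability tending to $1$ we have $0<\langle h,\eta\rangle<|h|^2$, so $\eta\notin\{0,h\}$. Put
$$
t=\|h-\eta\|_*,\qquad a=\sqrt{t\|\eta\|}=\sqrt{\langle h-\eta,\eta\rangle},\qquad r'=t/a.
$$
The point $(a,\eta)$ lies in $K_{r'}\cap D_{r'}$ and is orthogonal to $(0,h)-(a,\eta)$. By Moreau's decomposition, it equals $\gamma(r')$. Its squared length is $\langle h,\eta\rangle=n+O_{\mathbb P}(\sqrt n)$, so (1) gives
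$$
\frac{(\tilde a,|\tilde\eta|)}{\sqrt n}=\frac{(\nu,1)}{\sqrt{1+\nu^2}}+O_{\mathbb P}(n^{-1/4}).
$$

By (2), $F(\tilde w)=\Phi(\tilde a/|\tilde\eta|)$. The derivative of $\vartheta\mapsto\Phi(\cot\vartheta)^n$ on $(0,\pi/2]$ has modulus $n\Phi(y)^{n-1}\varphi(y)(1+y^2)$, where $y=\cot\vartheta$. This is at most $(1+y)(1+y^2)$, and it is $O(1)$ for $y\ge2\sqrt{\log n}$. So the map is $O((\log n)^{3/2})$-Lipschitz, and $F(\tilde w)^n=\Phi(\nu)^n+o_{\mathbb P}(1)$. Theorem 2 completes the proof. ∎

### A.5 Proofs of Corollaries 1 and 2

*Corollary 1.* Here $\mu_1>0$ is fixed. In the normalized coordinates, $\|e_1\|=\|w^*\|_1/\sqrt{1-m^2}$. Moreover, $\|h\|_*$ is the $\ell_\infty$ norm of a centered Gaussian vector with variances at most $1$, so $\|h\|_*=O_{\mathbb P}(\sqrt{\log d})$.

Lemma 2(4) gives $n\le\|h\|_*\|\tilde\eta\|$ and $\tilde r\tilde a\|\tilde\eta\|\le3n$. Hence $\tilde r\tilde a\le3\|h\|_*$. Since $\tilde\gamma\in D_{\tilde r}$,
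$$
|h_1+\mu_1\tilde a-\tilde\eta_1|\le\tilde r\tilde a\,\|e_1\|=o_{\mathbb P}(\sqrt n).
$$
Thus $\tilde\eta_1=\mu_1\tilde a+o_{\mathbb P}(\sqrt n)$. As $|\tilde\gamma|^2=n$, it follows that $\tilde a+|\tilde\eta_\perp|\ge\sqrt n/3-o_{\mathbb P}(\sqrt n)$.

For a fresh sample, $\langle z-\mu,\tilde\eta\rangle$ has the law of $\tilde\eta_1\xi_1+|\tilde\eta_\perp|N$. The event $\{2\le\mu_1\xi_1\le3,\ N\ge1\}$ has a fixed probability $\delta>0$, because $\omega\ge1$ on $[0,\infty)$. On this event,
$$
\tilde\eta_1\xi_1+|\tilde\eta_\perp|N-\tilde a\ge\tilde a+|\tilde\eta_\perp|-o_{\mathbb P}(\sqrt n).
$$
By (2), $F(\tilde w)\le1-\delta$ with probability tending to $1$. Theorem 2 now gives $\mathbb P(\mathrm{SVP})\to0$. ∎

*Corollary 2.* After diagonalizing $\Sigma$ and normalizing, the norm is $\|w\|=(\sum_jw_j^2/\lambda_j)^{1/2}$. Take $f_j(y)=\lambda_jy/(\lambda_j+\kappa)$. Then $h_j-\eta_j=\kappa\eta_j/\lambda_j$, so $h-\eta$ is a positive multiple of the gradient of the norm at $\eta$. Lemma 4 applies with $\nu^2=d_{\rm eff}/n-1$, and the Gumbel limit gives the claim. ∎
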